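# A Hanani–Tutte Theorem and Polynomial-Time Algorithms for Extending Upward Planar Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a directed acyclic graph $G$ and an upward planar drawing of a subgraph $H$, can the drawing be completed to an upward planar drawing of $G$? The problem is NP-hard. Chekan, Ganian and Korchemna recently gave a fixed-parameter algorithm under two simultaneous hypotheses: $H$ is connected, and $H$ arises from $G$ by deleting few vertices and edges.

We show that much less is needed for polynomial time. If $H$ is connected, only the missing *sources and sinks* matter. The problem is polynomial-time solvable for any fixed number of them, however many other vertices and edges are missing. If $H$ is arbitrary, the problem is polynomial-time solvable for every fixed vertex+edge deletion distance. Both algorithms are reductions to 2-SAT. The first rests on a Hanani–Tutte-type theorem for extensions, which also solves partial level planarity whenever the sources lie in a bounded number of pre-drawn components.

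**Generative AI Declaration.** This manuscript was written by an AI system.

## 1 Introduction

Hierarchies are usually displayed by *upward planar drawings*, in which no edges cross and every edge rises from its tail to its head. Often a part of the picture already exists and must not change. One then faces an *extension problem*: add the missing vertices and edges while keeping the given drawing intact.

For ordinary planar drawings, extension can be decided in linear time [1]. For upward planar drawings it is NP-hard for two unrelated reasons. It is hard when the given drawing is a single vertex, because it then amounts to testing upward planarity [13]. It is also hard when all vertices are given but no edges are [7, 14]. In the first case too much is missing, and in the second the given drawing has too many components. The recent algorithm of Chekan, Ganian and Korchemna [6] rules out both situations at once. We give polynomial-time algorithms for drawings that are far from complete, and for drawings with arbitrarily many components.

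**Problem Statement and Related Work.** We make no connectivity assumption unless we state one.

> **Upward Planar Drawing Extension (UPE)**
>
> **Input:** An acyclic digraph $G$, a subgraph $H$ of $G$, and an upward planar drawing $\Gamma$ of $H$.
>
> **Question:** Does $G$ have an upward planar drawing whose restriction to $H$ is $\Gamma$?

Such a drawing is a *solution*. The vertices and edges of $H$ are *pre-drawn*, and all others are *missing*. In **Partial Level Planarity (PLP)**, the input also prescribes the $y$-coordinate of every missing vertex.

Brückner and Rutter [3] proved that PLP is NP-complete, and polynomial-time solvable if $G$ has a single source. Da Lozzo, Di Battista and Frati [7] solved UPE in $O(n\log n)$ time if $G$ has one source and one sink, and noted that [3] gives a quadratic algorithm for a single source. Upward planarity itself is fixed-parameter tractable in the number of sources [5]. All of these results count the sources of the whole graph, including those already drawn.

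The *vertex+edge deletion distance* [8] is the number of missing vertices plus the number of missing edges between pre-drawn vertices. For connected $H$ at distance $k$, the algorithm of [6] solves UPE in time $k^{O(k^3)}n^{O(1)}$, and its authors ask what happens for disconnected $H$. As far as we know, no polynomial-time algorithm was available for disconnected $H$ and fixed $k$. Nor was one available for inserting an unbounded number of edges into a connected drawing that contains all vertices.

**Contribution and Overview.** Our main result says that, for connected drawings, the amount of missing material is not what makes the problem hard.

**Theorem 1.** *If $H$ is connected, UPE can be solved in time $n^{O(t+1)}$, where $t$ is the number of sources and sinks of $G$ that are missing. In particular, it can be solved in polynomial time if $H$ is connected and contains all sources and sinks of $G$.*

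Here $H$ may have any number of sources and sinks, and almost all of $G$ may be missing. The second result drops connectivity. Define the *cover number* of an instance as the smallest size of a vertex set that contains all missing vertices and an endpoint of every missing edge. It is at most the vertex+edge deletion distance.

**Theorem 2.** *For arbitrary $H$, both UPE and PLP can be solved in time $2^{O(k^3)}n^{O(k+1)}$, where $k$ is the cover number.*

For the third result, call the components of $H$ and the individual missing vertices the *pieces* of the instance. We extend the single-source case of [3] to any number of sources, provided that they lie in few pieces.

**Theorem 3.** *For arbitrary $H$, PLP can be solved in time $n^{O(s)}$, where $s$ is the number of pieces that contain a source of $G$. The same holds for UPE if no vertex is missing.*

All three algorithms are deterministic and construct a solution. They are not fixed-parameter algorithms, so [6] retains the better dependence on the parameter when both of its hypotheses hold. The proofs have to deal with two difficulties.

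1. Left-to-right orders must be transitive, which is a constraint on triples. For level planarity without a pre-drawn part, this constraint can be dropped [15, 4]. For extension it cannot be dropped in general, unless P = NP.
2. In UPE the missing vertices have no prescribed heights, and there are too many of them to branch on.

**The Initial Setup (Section 3).** We collect three routine reductions. They place vertices, make heights distinct, and remove sources or sinks by adding edges.

**Sketches and Clamping (Section 4).** We adapt the 2-SAT formula of Randerath et al. [15] by keeping transitivity exactly for the triples with two pre-drawn members. A satisfying assignment describes a drawing in which the missing edges avoid $\Gamma$ but may cross one another. We remove crossings by rerouting edges along a chosen path, as is customary in proofs of Hanani–Tutte theorems.

The formula of [15] is equivalent [4] to the monotone Hanani–Tutte theorem of Fulek, Pelsmajer, Schaefer and Štefankovič [12]. This equivalence replaces a flawed original correctness proof [10]. Schaefer [16] proved a Hanani–Tutte theorem for ordinary planar extension. Our proofs do not depend on these results.

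**Untangling Rooted Instances (Section 5).** We prove that the formula is exact if every piece but the lowest has an incoming edge at its lowest vertex. The proof is a parity argument based on winding numbers, and it yields Theorem 3.

**Finding the Heights (Section 6).** For Theorem 1 we use a second formula, which speaks about whole directed paths and needs no heights. We then recover heights from the Helly property of a variant of the strip tree of [6].

**Handling Disconnected Drawings (Section 7).** For Theorem 2 we split a solution by $O(k)$ curves into parts that can be untangled separately. Splitting an instance into regions served by two vertices follows Eiben et al. [9], who did so for connected 1-planar drawings. In our setting the separating curves have exponentially many possible routes, so we let the formula choose them.

## 2 Preliminaries

Graphs are finite acyclic digraphs, possibly with parallel edges, and connectivity is weak connectivity. Two edges are *independent* if they have no common endpoint. The *height* of a point is its $y$-coordinate. An *upward drawing* represents every edge by a polyline of strictly increasing height, and it may have crossings. The input size $n$ counts vertices, edges and bends.

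We use two algorithmic facts. First, 2-SAT can be solved in linear time [2]. Second, the existence of two vertex-disjoint paths with prescribed ends in an acyclic digraph can be decided in polynomial time [11].

**Spans and Orders.** An *item* is a vertex or an edge. Suppose that the vertices have heights. The *span* of a vertex consists of its height. The span of an edge or a directed path is the *open* interval between the heights of its ends. Two distinct objects *overlap* if their spans intersect. In an upward planar drawing, one of any two overlapping items is left of the other throughout their common span. Only these orders matter.

**Observation 4.** *Let $\Gamma$ and $\Gamma'$ be upward planar drawings of $H$ that order the vertex heights in the same way, including ties, and agree on the left-to-right order of all overlapping items. Then a solution for $\Gamma$ can be converted into a solution for $\Gamma'$ with the same orders.*

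*Proof.* Rescale the heights of the solution monotonically so that the pre-drawn vertices receive their heights in $\Gamma'$. Take horizontal lines through all vertices and bends of the result and of $\Gamma'$, and one more line between any two consecutive ones. On each line, place the points of the missing items among the points of $\Gamma'$ in the order they have in the solution. Join consecutive points of each edge by segments. ∎

## 3 Initial Setup

**Step 1: placing vertices.** By Observation 4, a missing vertex has only $O(n^2)$ essentially different positions relative to $\Gamma$. We can therefore make any $k$ missing vertices pre-drawn by branching into $n^{O(k)}$ cases.

**Step 2: distinct heights.** As in [7], we may assume that all prescribed heights are distinct. Replace each vertex $v$ of prescribed height $y$ by an edge $v^-v^+$, where $v^-$ inherits the incoming edges and $v^+$ the outgoing edges. Give these vertices the heights $y-\delta_v$ and $y+\delta_v$, for distinct small numbers $\delta_v>0$. If $v$ is pre-drawn, pre-draw the new edge vertically and reattach the edges of $H$ in their old order.

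A solution of the old instance yields one of the new instance by the same local replacement, with all $\delta_v$ scaled down, followed by Observation 4. Conversely, contract each edge $v^-v^+$ to its point of height $y$, prolong the incident edges alongside it, and apply Observation 4.

This step preserves the connectivity of $H$ and the parameters $s$ and $t$. It at most doubles the cover number.

**Step 3: adding edges.** The following standard fact lets us remove a source or a sink by branching into $O(n)$ cases.

**Lemma 5.** *In an upward planar drawing, suppose that some vertex is strictly lower than $v$. Then an edge with head $v$ can be added so that the drawing remains upward planar. The symmetric statement holds for edges with tail $v$.*

*Proof.* Descend from $v$ towards a lower vertex along a polyline that shares no segment with an edge. If it meets a vertex before it meets an edge, we are done. Otherwise, stop just before the first edge and follow that edge closely down to its tail. ∎

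## 4 Sketches and Clamping

In this section and the next, all vertices have prescribed, pairwise distinct heights, which increase along every edge.

**The Formula.** For every two overlapping items $a,b$ we introduce a variable $[a\prec b]$, read as "$a$ is left of $b$". Its negation is written $[b\prec a]$. The 2-SAT formula $\Phi$ has the following clauses.

- **(F1)** If $a$ and $b$ are pre-drawn, then $[a\prec b]$ has the value given by $\Gamma$.
- **(F2)** If an edge $e$ is incident with a vertex $v$ and an edge $f$ overlaps $v$, then $[e\prec f]\leftrightarrow[v\prec f]$.
- **(F3)** If $a$ and $b$ are pre-drawn, and $a$ is left of $b$ at a height in the span of a missing item $c$, then $[c\prec a]\rightarrow[c\prec b]$.

Every solution satisfies $\Phi$. We identify a truth assignment with the relation $\prec$ that it defines. This relation need not be transitive.

A *sketch* is a pair $(D,\prec)$ with the following properties.

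- $D$ is an upward drawing of $G$ with the prescribed heights that extends $\Gamma$. The missing vertices and the interiors of the missing edges avoid $\Gamma$.
- The relation $\prec$ satisfies (F2), and it agrees with $D$ on every pair that contains a pre-drawn item.

Missing items may intersect one another arbitrarily. If $e$ or $f$ is pre-drawn, (F2) follows from the agreement with $D$. So to verify that a pair is a sketch, it suffices to check (F2) for missing edges $e,f$.

For example, suppose that $D$ is a generic drawing as above in which any two independent edges cross an even number of times. Two independent overlapping edges then have the same order at both ends of their common span. Hence $D$ gives a sketch.

**Lemma 6.** *Every satisfying assignment $\prec$ of $\Phi$ belongs to a sketch, which can be computed in polynomial time.*

*Proof.* Take horizontal lines through all vertices and all bends of $\Gamma$, and one more line between any two consecutive ones. Let a missing item $c$ have the height of one of these lines in its span. By (F3), some point of the line outside $\Gamma$ lies on the prescribed side of every pre-drawn item on that line. Choose such a point for $c$, and join consecutive points of each missing edge by segments.

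Consider one such segment and a pre-drawn edge $h$ running between the same two lines. By (F1) and (F2), both ends of the segment lie weakly on the prescribed side of $h$. One end lies strictly on that side, since one of the two lines contains no vertex. So the interior of the segment avoids $h$. ∎

By Observation 4 and Lemma 6, we can store a sketch by its orders and redraw it with $O(n)$ bends per edge at any time. All the redrawing procedures below therefore take polynomial time.

**Tracks and Clamping.** A *track* is a set of directed paths of missing edges with pairwise disjoint spans, whose inner vertices are missing and whose ends are pre-drawn. As the only exception, a path may end at a missing vertex that is the highest head of any missing edge.

Fix a sketch and a path $x$ of a track. By (F2), an item $a$ outside the track has the same relation to all items of $x$ that it overlaps. We may thus write $a\prec x$ or $x\prec a$. Let $m$ be a vertex or such a path, and let $a,b$ be overlapping items that both overlap $m$. We say that $a$ and $b$ are *twisted around $m$* if
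$$a\prec m\prec b\prec a\qquad\text{or}\qquad b\prec m\prec a\prec b .$$
Two consequences of (F2) will be used repeatedly.

- **(T1)** If an edge $e$ has an endpoint $v$ on $x$ and an edge $f$ overlaps $v$, then $[e\prec f]=[x\prec f]$. So $e$ and $f$ are not twisted around $x$.
- **(T2)** If two edges both overlap an end $c$ of $x$, then they are twisted around $x$ if and only if they are twisted around $c$.

View upward curves as functions of the height. To *push* a curve $f$ to the left of $x$, replace it by $\min(f,x-\eta)$ on their common span. Here $\eta$ is a positive piecewise linear function, so small that no point of $\Gamma$ lies between $x-\eta$ and $x+\eta$. It tends to $0$ at the ends of $x$ and at the endpoints of $f$ that lie on $x$. Pushing to the right is symmetric.

To *clamp* along a track, push every missing item outside the track to its prescribed side of every path $x$, and then declare the track pre-drawn. The edges remain continuous and attached, for three reasons:

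- An edge overlapping an end of $x$ already passes that end on the prescribed side.
- A pre-drawn endpoint outside $x$ already lies on the prescribed side.
- All edges at a missing vertex outside $x$ have the same prescribed side as that vertex, and we use the same value of $\eta$ for all of them there.

The remaining missing items avoid the enlarged pre-drawn part. An edge $f$ is pushed across a pre-drawn vertex $v$ exactly when $f$ and $v$ are twisted around $x$. By (F2), this can be restated as follows.

**Observation 7.** *Let $e,f$ be missing edges outside the track. Let $v$ be an endpoint of $e$ that overlaps $f$ and is pre-drawn after the clamping. Then $f$ ends up on the side of $v$ opposite to the one given by $\prec$ if and only if $v$ was pre-drawn before, $v$ overlaps a path $x$ of the track, and $e,f$ are twisted around $x$.*

It remains to update $\prec$ so that (F2) holds again. The simplest case, needed in Section 7, is the following.

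**Lemma 8.** *Suppose that all vertices are pre-drawn. Let $x$ be a missing edge such that no two independent missing edges are twisted around an end of $x$. Then, after clamping along $x$, the relation can be updated to give a sketch.*

*Proof.* Let $e,f$ be overlapping missing edges other than $x$. Clause (F2) imposes one condition on $[e\prec f]$ for each end of their common span that is not a common endpoint. If $e$ and $f$ share an endpoint, there is at most one condition, and we satisfy it.

Let them be independent. If they are not twisted around $x$, neither condition changes, by Observation 7. If they are twisted around $x$, then (T1), (T2) and the hypothesis show that the closure of their common span contains the height of neither end of $x$. It therefore lies inside the span of $x$. Both conditions are then reversed, and we reverse $[e\prec f]$. ∎

## 5 Untangling Rooted Instances

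An instance is *rooted* if the lowest vertex of $G$ is pre-drawn and the lowest vertex of every other piece has an incoming edge. The piece containing the lowest vertex of $G$ is the *root piece*. The next statement is our Hanani–Tutte theorem.

**Theorem 9.** *A rooted instance has a solution with the prescribed heights if and only if it has a sketch. A solution can be computed from a sketch in polynomial time.*

*Proof.* Every solution is a sketch. Conversely, let $(D,\prec)$ be a sketch. We find a nonempty track such that clamping along it, with a suitable update of $\prec$, gives a sketch again. Clamping only merges pieces, so the instance stays rooted. Every missing vertex has an incoming edge, so repeating this until no edge is missing gives a solution.

*The track.* Let $b_1$ be the highest head of a missing edge. Given $b_i$, follow missing edges backwards from $b_i$ until a pre-drawn vertex $a_i$ is reached, and let $x_i$ be the resulting path. If $a_i$ lies in the root piece, stop. Otherwise let $b_{i+1}$ be the lowest vertex of the piece containing $a_i$. It has an incoming edge, which must be missing, so we can continue.

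Since $b_{i+1}$ is not higher than $a_i$, the paths $x_1,\dots,x_r$ have disjoint spans and form a track. Consider the multiset of pre-drawn vertices
$$Z=\{a_1,b_2,a_2,\dots,b_r,a_r\}.$$
Every piece other than the root piece contains an even number of its elements.

*Pairs and moves.* Let $M$ be the space formed by the missing vertices and the interiors of the missing edges. We regard $M$ as an abstract graph, so distinct points of $M$ may coincide in $D$. A *pair* consists of two distinct points of $M$ of equal height. It inherits the relation $\prec$ from the items that contain its points.

A *move* is a continuous motion of a pair, with finitely many upward and downward phases, during which the two points remain distinct. By (F2), the relation between the two points is constant during a move. Pairs connected by moves form a *class*.

At the height of a vertex of $Z$, both points are interior points of edges. We may therefore assume that no move starts, ends or reverses direction at such a height. No pair has the height of $b_1$, because at most one point of $M$ has that height.

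We distinguish two properties of pairs.

- A pair is *wrong* if its $\prec$-smaller point lies strictly to the right of the other point in $D$.
- A pair is *bad* if both points lie outside the track, their height is in the span of some $x_i$, and they are twisted around $x_i$.

**Claim 10.** *If two pairs of the same class are not wrong, then both are bad or neither is.*

*Proof of the Claim.* Consider a move between the two pairs. While the height stays inside the span of $x_i$, a point outside $x_i$ keeps its relation to $x_i$. When a point enters or leaves $x_i$, the pair is not bad immediately before or after, by (T1). So badness can change only when the pair passes the height of some $c\in Z$.

Call such a passage *twisted* if the pair is twisted around $c$. By (T2), a pair just inside the span of a path with end $c$ is bad exactly when the passage is twisted. It therefore suffices to show that the number of twisted passages, counted with the multiplicities of $Z$, is even.

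The times at which the pair is wrong form open intervals. At both ends of each interval, the two points coincide in $D$. Their trajectories during the interval thus form a closed curve $C$, and $C$ avoids $\Gamma$.

Since $c$ is pre-drawn, a passage at $c$ is twisted exactly when the pair is wrong and $c$ lies between its points. The latter means that exactly one of the two points crosses the horizontal ray going left from $c$. The number of twisted passages at $c$ during the interval is therefore congruent modulo $2$ to the winding number of $C$ around $c$.

This winding number is constant on each component of $\Gamma$. It is zero on the root piece, whose lowest vertex lies below all of $M$. Its sum over $Z$ is therefore even. ◁

Call a class *marked* if it contains a pair that is bad but not wrong.

**Claim 11.** *No pair of a marked class has a point on the track.*

*Proof of the Claim.* Otherwise some move leads from such a pair to a bad pair. Consider the last moment at which one of the points is on the track, say on $x_i$, and let $z$ be the other point. By (T1), the pair is not bad immediately afterwards. It must therefore later leave the span of $x_i$, and it first does so at the height of an end $c\in Z$ of $x_i$.

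Let $z$ repeat this motion until just before it reaches that height, and let its partner slide along $x_i$. This is a move, since $z$ stays outside the track. The final pair is not bad, as it has a point on the track. It is not wrong either, because $z$ lies on an edge $f$ that passes $c$ on the side given by $[f\prec c]=[f\prec x_i]$. This contradicts Claim 10. ◁

*The update.* Clamp along the track. On pairs of items that are still missing, reverse $\prec$ exactly in the marked classes. On all other pairs, read $\prec$ off the new drawing. We check (F2) for edges $e,f$ that are still missing and an endpoint $v$ of $e$ that overlaps $f$.

- Suppose that $v$ is still missing. The pairs on $e,f$ and the pair on $v,f$ belong to the same class, so (F2) is preserved.
- Suppose that $v$ has just become pre-drawn. This class is then unmarked by Claim 11, and $f$ passes $v$ on the side given by the old relation.
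- Suppose that $v$ was pre-drawn before. A pair on $e,f$ whose height is sufficiently close to that of $v$ is not wrong. By Claim 10, its class is marked if and only if this pair is bad. By Observation 7 and (T1), that happens if and only if $f$ was pushed across $v$.

Thus the result is a sketch. ∎

*Proof of Theorem 3.* Apply Step 2. If the lowest vertex of $G$ is missing, pre-draw it anywhere at its height, as Observation 4 permits. At most $s-1$ other pieces have a source as their lowest vertex. For each of these vertices, branch on the tail of a new missing edge entering it.

By Lemma 5, the instance has a solution if and only if one of the resulting rooted instances does. By Lemma 6 and Theorem 9, each of these is decided by solving $\Phi$. If no vertex is missing, UPE and PLP are the same problem. ∎

## 6 Finding the Heights

We turn to UPE with connected $H$. After Step 2, the pre-drawn vertices have distinct heights. We first assume that $H$ contains all sources and sinks of $G$.

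An *ear* is a directed path of missing edges whose ends are pre-drawn and whose inner vertices are missing. Under our assumption, every missing item lies on an ear. We reject the instance if some ear ends lower than it starts.

**Strips and Routes.** Consider the open horizontal band between the lowest and the highest vertex of $H$. Remove $\Gamma$ from it, and cut the rest along the horizontal lines through the vertices of $H$. Following [6], we call the resulting regions *strips*, and the open intervals into which $\Gamma$ divides these lines *gates*. Both may be unbounded.

Let $T$ be the digraph with a node for every strip and an upward arc for every gate. Its underlying graph is a forest. Indeed, a cycle would give a simple closed curve in the band that avoids $\Gamma$ and crosses some gate exactly once. One end of that gate would be a point of $\Gamma$ inside the curve. This is impossible, since $\Gamma$ is connected and reaches the boundary of the band.

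An upward curve that avoids $\Gamma$ follows a directed path of $T$, which we call its *route*. The route determines on which side the curve passes each pre-drawn item.

### 6.1 A Formula for Ears

We define a 2-SAT formula $\Psi$ with two kinds of variables.

- There is a variable $[P\prec z]$ for every ear $P$ and every pre-drawn item $z$ overlapping it. Ears with the same first edge and the same last edge share these variables.
- There is a variable $[e\prec f]$ for every two missing edges with a common tail or a common head.

Let $P,R$ be ears with intersecting spans. A *section* of $P$ and $R$ consists of edge-disjoint subpaths $P^\circ\subseteq P$ and $R^\circ\subseteq R$, each with at least one edge, such that:

- they start at a common vertex, or at the first vertices of $P$ and $R$;
- they end at a common vertex, or at the last vertices of $P$ and $R$;
- they have no common vertex other than a common start or a common end.

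The *lower literal* of a section says that $P^\circ$ starts to the left of $R^\circ$. If the subpaths leave a common vertex along edges $e$ and $f$, it is $[e\prec f]$. Otherwise let $u$ be the higher of the two first vertices. The literal is then $[u\prec R]$ if $u$ is on $P$, and $[P\prec u]$ if $u$ is on $R$. The *upper literal* is defined symmetrically, and says that $P^\circ$ ends to the left of $R^\circ$.

The clauses of $\Psi$ are as follows.

- **(E1)** For every ear $P$, take the clauses (F1)–(F3) of the instance consisting of $H$ and a single missing edge that stands for $P$.
- **(E2)** Ears with the same first edge have the same relation to every pre-drawn edge leaving their first vertex. The symmetric condition holds for last edges.
- **(E3)** The lower and the upper literal of every section are equivalent.

Every solution satisfies $\Psi$, because the two subpaths of a section overlap and do not meet within their common span.

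There may be exponentially many ears, but $\Psi$ can be built in polynomial time. A clause of type (E3) is determined by the first and last edges of $P$, $R$, $P^\circ$ and $R^\circ$. Whether a given choice of these edges arises from a section can be decided by reachability tests and one instance of the two disjoint paths problem in an acyclic digraph.

### 6.2 From Ears to a Sketch

**Lemma 12.** *From a satisfying assignment of $\Psi$, one can compute in polynomial time heights for the missing vertices and a sketch with these heights.*

*Proof.* By (E1) and Lemma 6, the assignment gives every ear $P$ an upward curve that avoids $\Gamma$, and hence a route $\rho(P)$. By (E1) and (E2), the first strip of $\rho(P)$ depends only on the first edge of $P$. Likewise, the last strip depends only on the last edge.

*Placing the vertices.* Let $P,R$ be ears through a missing vertex $v$, and suppose that their routes are disjoint. Exchanging the parts after $v$ gives two further ears. The route of one leads from $\rho(P)$ to $\rho(R)$, and the route of the other from $\rho(R)$ to $\rho(P)$. These routes traverse the path of $T$ between $\rho(P)$ and $\rho(R)$ in opposite directions, which is impossible.

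So the routes of the ears through $v$ intersect pairwise. By the Helly property of subtrees, they have a common strip. Let $j(v)$ be the lowest one. It can be computed, since a route depends only on the first and last edge of its ear.

Let $vw$ be an edge between missing vertices, and let $P$ be an ear containing it. We claim that $j(w)$ does not come strictly before $j(v)$ on $\rho(P)$. Suppose that it does, and let $R$ be any ear through $v$. Following $R$ up to $v$ and then $P$ gives an ear through both $v$ and $w$. Its route starts in the first strip of $\rho(R)$, visits $j(w)$, and then visits $j(v)$. Since paths in $T$ are unique, $\rho(R)$ also contains $j(w)$. This holds for every $R$, contradicting the choice of $j(v)$.

Place every missing vertex $v$ in $j(v)$. Choose all heights distinct, and make them increase along a topological order within each strip. Draw each missing edge upward along the path of $T$ between the strips of its ends. For a pre-drawn end, use the first or last strip determined by that edge. In the resulting drawing $D$, the missing items avoid $\Gamma$, and every ear $P$ has the route $\rho(P)$. Hence $D$ agrees with all variables $[P\prec z]$.

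*Defining the relation.* For pairs containing a pre-drawn item, read $\prec$ off $D$. Let $e,f$ be overlapping missing edges, and let $y$ be a height in their common span. Choose ears $P\ni e$ and $R\ni f$. Cut both at their highest common vertex below $y$, if there is one, and at their lowest common vertex above $y$, if there is one. This gives a section containing $e$ and $f$. Put $e\prec f$ if its two literals are true, and $f\prec e$ otherwise.

The value of the lower literal depends only on the parts of $P$ and $R$ up to $e$ and $f$. Indeed, it is either a variable for two edges of these parts, or it says on which side one part passes the first vertex of the other in $D$. Likewise, the value of the upper literal depends only on the parts from $e$ and $f$ onwards. The lower and upper parts can be chosen independently, and (E3) holds for every combination. So the definition does not depend on $P$ and $R$.

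*Checking (F2).* Let a missing vertex $v$ overlap a missing edge $f$. Any edge entering $v$ and any edge leaving $v$ lie on a common ear. An ear through $f$ avoids $v$, so these two edges belong to the same section and have the same relation to $f$. Since $v$ has edges of both kinds, all its edges have the same relation to $f$. We use this relation to define $[v\prec f]$.

Finally, let $e$ leave a pre-drawn vertex $u$ that overlaps $f$. The lower literal is then $[u\prec R]$, which agrees with the side on which $f$ passes $u$ in $D$. Edges entering $u$ are symmetric. ∎

With these heights the instance is rooted. Its lowest vertex is a source and hence pre-drawn, and all other pieces are missing vertices with incoming edges. By Theorem 9, the instance has a solution if and only if $\Psi$ is satisfiable.

*Proof of Theorem 1.* It remains to reduce to the case just solved. We may assume that $H$ is nonempty, and we apply Step 2. Let $u$ and $u'$ be the lowest and the highest vertex of $H$. Add two missing vertices $\bot$ and $\top$, which we think of as lying below and above a hypothetical solution.

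Branch on the tail of a new edge into $u$ and into each original missing source. Likewise, branch on the head of a new edge out of $u'$ and out of each original missing sink. This gives $n^{O(t+1)}$ branches.

By Lemma 5, a solvable instance remains solvable in some branch, with $\bot$ lowest and $\top$ highest. In that branch, $\bot$ is the only missing source and $\top$ is the only missing sink. Following edges backwards from $u$ therefore leads through missing vertices to $\bot$. By Observation 4, we may pre-draw this path vertically below $u$. We similarly pre-draw a path from $u'$ to $\top$. We discard every branch that contains a directed cycle or lacks one of these properties.

In the remaining branches, the pre-drawn graph is connected and contains all sources and sinks. A solution in any branch restricts to a solution of the input. ∎

## 7 Handling Disconnected Drawings

We now prove Theorem 2. Apply Step 1 to all missing vertices, respecting their heights in the case of PLP, and then apply Step 2. All vertices are now pre-drawn at distinct heights. Moreover, a set $S$ of at most $2k$ vertices, which we find by brute force, contains an endpoint of every missing edge.

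A missing edge is *rising* if its tail is in $S$, and then its tail is its *center*. Otherwise it is *falling*, and its head is its center. A *star* consists of all rising edges, or all falling edges, with a given center.

### 7.1 Barriers and Alleys

Fix a solution. A *barrier* is an upward polyline between two vertices of $S$ whose interior avoids the solution, with one exception: a single segment, its *jump*, may cross edges of $H$. We consider sets of barriers with disjoint interiors. Their jumps are required to have disjoint height ranges that contain no height of a vertex or bend of the solution.

From every vertex of $S$, shoot horizontal rays in both directions until they hit a barrier. The rays and the barriers divide the plane into open regions, which we call *alleys*. Each alley consists of the points between two heights and between a left and a right barrier, where any of these bounds may be absent.

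A *lens* is the region between two barriers with the same ends, provided that it contains no vertex of $S$ and no other barrier. Every lens is an alley.

**Lemma 13.** *Every solution admits a set of $O(k)$ barriers, and hence $O(k)$ alleys, with the following property. Every alley that is not a lens has a threshold $\theta$ such that rising edges meet the alley only below height $\theta$, and falling edges meet it only above $\theta$. The threshold can be chosen among the vertex heights and $\pm\infty$.*

*Proof.* Cut the plane into slabs at the heights of all vertices and bends. In each slab, consider every rising edge $r$ and falling edge $f$ that are consecutive in the left-to-right order of the missing edges. Draw a *contact curve* for them. It starts at the center of $r$ and runs along the side of $r$ that faces $f$. Inside the slab it crosses over to $f$ by an almost horizontal jump. It then runs along the side of $f$ that faces $r$, up to the center of $f$.

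Give the jumps disjoint height ranges. Along a rising edge, let the curves that leave earlier run farther from the edge. Along a falling edge, let the curves that arrive later run farther from the edge. The contact curves then have disjoint interiors.

Call two contact curves equivalent if they have the same ends and the same vertices of $S$ on their left. Choosing one curve from each class gives a plane multigraph on $S$ in which any two parallel edges enclose a vertex. By Euler's formula there are $O(k)$ classes. Keep the leftmost and the rightmost curve of each class as barriers. If these two differ, they bound a lens.

Suppose that a rising and a falling edge meet the same alley at the same height. Since alleys are open, we may take this height inside a slab. Then the alley contains a consecutive rising and falling pair $r,f$, whose contact curve runs between them. That curve lies weakly between the two barriers of its class. No barrier separates $r$ from $f$, so both edges lie between these two barriers. The alley is therefore a lens.

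Now consider an alley that is not a lens. A rising edge cannot cross its sides. Nor can it start in the alley or on its sides at an intermediate height, since the alley would have been cut there. So the heights at which rising edges meet the alley form an initial part of its height range. Symmetrically, those of falling edges form a final part. We have shown that the two parts are disjoint, which gives the threshold. ∎

### 7.2 Branching and the Formula

A *marker* is a vertex of $S$ or a barrier. We also allow the dummy markers $-\infty$ and $+\infty$, which lie left and right of everything. A missing edge *has the pattern* $(m,m')$ if it overlaps both markers, passes right of $m$, and passes left of $m'$. The two markers need not overlap each other.

We branch on the following information about a solution with barriers as in Lemma 13:

1. the ends of each barrier, and its jump up to the equivalence of Observation 4;
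2. the left-to-right order of all overlapping markers, which determines the alleys and lenses;
3. the thresholds;
4. for each star, the patterns that occur among its edges, which we call *permitted* for that star.

There are $O(k)$ stars and $O(k)$ markers, so there are $2^{O(k^3)}n^{O(k)}$ branches.

In each branch, add the jumps to $\Gamma$, with new vertices at their ends and at their crossings with $\Gamma$. Each barrier becomes a directed path consisting of a missing edge, a pre-drawn path, and another missing edge. We call the missing edges that do not belong to barriers *ordinary*. By (F2), an ordinary edge, an overlapping vertex outside the barrier, or another barrier has a single relation to a whole barrier.

Take the formula $\Phi$ of this enlarged instance and add the following clauses, each of which has at most two literals.

- **(B1)** Overlapping markers are ordered as guessed.
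- **(B2)** If a barrier $\beta$ is left of a barrier $\beta'$, and a vertex $v$ on neither overlaps both, then $[v\prec\beta]\rightarrow[v\prec\beta']$.
- **(B3)** Let an alley that is not a lens have sides $\beta,\beta'$ and threshold $\theta$. A rising edge whose span contains a height of the alley above $\theta$ does not have the pattern $(\beta,\beta')$. Neither does a falling edge whose span contains a height of the alley below $\theta$.
- **(B4)** Every ordinary edge has only patterns permitted for its star.

If the branch describes a solution, the formula is satisfiable. We show next that, in such a branch, *every* satisfying assignment can be turned into a solution in polynomial time. The algorithm runs this construction in all branches, and abandons a branch if a step fails or the output is not a solution.

### 7.3 Untangling the Stars

Fix a branch that describes a solution $\Gamma^*$, a satisfying assignment, and a sketch given by Lemma 6. We first draw two conclusions from (B4). Both use the fact that three pairwise intersecting intervals have a common point.

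**Claim 14.** *If two markers $m,m'$ overlap and $m$ is left of $m'$, then no ordinary edge has the pattern $(m',m)$.*

*Proof of the Claim.* Otherwise some edge of $\Gamma^*$ has this pattern. At a height common to all three, it lies right of $m'$ and left of $m$, which is impossible. ◁

**Claim 15.** *Two rising edges with different centers are not twisted around any marker. The same holds for falling edges.*

*Proof of the Claim.* Suppose that $e\prec m\prec f\prec e$. By left-right symmetry, assume that $e$ has the higher center, say $w$. By (F2) we have $f\prec w$. So $f$ has the pattern $(m,w)$, and $e$ has the pattern $(-\infty,m)$.

Let $f^*$ and $e^*$ be edges of the same stars that have these patterns in $\Gamma^*$. Since $f^*$ passes left of the tail $w$ of $e^*$, it overlaps $e^*$ and lies to its left. But at a height common to $e^*$, $m$ and $f^*$, they appear in this order from left to right, a contradiction. Falling edges are symmetric. ◁

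If $m\in S$, this proof uses only patterns that involve no barrier.

**Separating the Barriers.** Non-crossing upward curves can be numbered so that, of any two overlapping curves, the left one comes first. Number the barriers in this way according to $\Gamma^*$. Then push each barrier to the right of all earlier ones that it overlaps.

By (F2) and (B1), two barriers are already in the correct order at the heights of their vertices and along their jumps. So the jumps do not move and the curves remain continuous. By (B2), no barrier is pushed across a vertex. The barriers now have disjoint interiors and are ordered as in $\Gamma^*$.

**Separating the Edges.** Push every ordinary edge to its prescribed side of every barrier. By Claim 14, these requirements are compatible, and no edge is pushed across a vertex of $S$. All patterns are thus preserved, and each ordinary edge lies either inside one lens or outside all lenses.

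Divide the ordinary edges into *groups*: one for each lens, one for the remaining rising edges, and one for the remaining falling edges. Edges of different groups have disjoint interiors. For the last two groups this follows from (B3), since just above a common point both edges would meet the same alley at the same heights.

We claim that each group, together with $\Gamma$, still admits a sketch. For two edges with a common endpoint, (F2) imposes at most one condition, so we reset their relation if necessary. Let $e,f$ be independent edges of one group. If $f$ was pushed across an endpoint of $e$, then $e$ and $f$ are twisted around a barrier. In a lens this is impossible, since no barrier separates two of its edges. In the other two groups it is excluded by Claim 15. So the old relation between $e$ and $f$ remains valid.

We now untangle each group separately by repeated use of Lemma 8. Clamping along an edge $x$ creates new parts of curves only next to $x$. By choosing $\eta$ small enough, we keep the groups disjoint.

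**A Lens.** Let the lens have lower end $A$ and upper end $B$. These are the only vertices of $S$ in its closure. So all its rising edges start at $A$, and all its falling edges end at $B$.

While a falling edge is missing, let $x$ be one with the lowest tail. No edge of the group overlaps $B$. The missing edges that overlap the tail of $x$ are all rising, so they share the endpoint $A$. Hence Lemma 8 applies to $x$. Once only rising edges remain, no two missing edges are independent, and the lemma applies to any of them.

**The Remaining Rising Edges.** We maintain that every missing edge of the group has only permitted patterns among those that involve no barrier. Claim 15 then continues to hold for the markers in $S$.

Let $x$ be a missing edge with the highest head. No missing edge of the group overlaps its head. By Claim 15, no two independent missing edges are twisted around its tail. So Lemma 8 applies to $x$.

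To check the invariant, suppose that an edge $e$ is pushed across some $w\in S$. Then $e$ and $x$ are twisted around $w$, so they belong to the same star by Claim 15. By the choice of $x$, the span of $e$ is contained in that of $x$. Say that $e$ is pushed to the left. The new edge passes left of a vertex of $S$ in its span exactly when the old $e$ or $x$ does.

Suppose that the new edge has a pattern $(m,m')$ that involves no barrier. Then both the old $e$ and $x$ pass right of $m$, and one of them passes left of $m'$. That edge has the same pattern, so the pattern is permitted. Pushing to the right is symmetric.

**The Remaining Falling Edges.** These are handled in the same way, upside down.

After all groups are untangled, we delete the barriers and obtain a solution. This proves Theorem 2. ∎

## 8 Concluding Remarks

For a connected partial drawing, any hardness of upward planar extension comes from the missing sources and sinks. For a bounded vertex+edge deletion distance, the problem is polynomial-time solvable without any connectivity assumption.

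The degrees of our polynomials depend on the parameters. In particular, Theorem 2 places the disconnected case in XP, but does not decide the question of [6] about its fixed-parameter tractability. We also leave open whether the problem of Theorem 1 is fixed-parameter tractable in $t$. Finally, Theorem 9 places no restriction on sinks, and we needed one only to find the heights in Section 6. It would be interesting to know whether UPE is polynomial-time solvable whenever $H$ is connected and contains all sources of $G$.
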